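\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\newcommand{\mtb}{\overline{tb}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[The range of reducible Legendrian surgeries]{Contact width and the range of reducible Legendrian surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for all integers $r<t\leq -1$, infinitely many knots in $S^3$ have maximal Thurston-Bennequin number $t$ and a reducible Legendrian surgery with coefficient $r$. Yasui obtained the case $t=-1$, and a theorem of Lidman and Sivek excludes all other pairs. The main step is to prove that the contact width of every non-trivial knot is attained by a convex solid torus. We also characterize the non-hyperbolic knots with a reducible Legendrian surgery, and we answer Yasui's question on a characterization of the unknot affirmatively.
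\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The maximal Thurston-Bennequin number $\mtb(K)$ of a knot $K$ in $S^3$ tells which Dehn surgeries along $K$ are Legendrian surgeries in the standard tight contact structure: they are the ones whose coefficient is an integer less than $\mtb(K)$. Lidman and Sivek asked when such a surgery can be reducible, and they found the following restriction.

\begin{theorem}[Lidman and Sivek~\cite{LS}]\label{thm:LS}
If a knot $K$ in $S^3$ has a reducible surgery with coefficient less than $\mtb(K)$, then $\mtb(K)\leq -1$.
\end{theorem}

They conjectured that no such knot exists. Yasui~\cite{Y} gave infinitely many counterexamples, and he showed that the gap between $\mtb$ and the coefficient can be arbitrarily large. His theorem comes from the computation below, where $C_{p,q}(J)$ denotes the $(p,q)$-cable of $J$. Note that, for $n\geq 2$, the $-n$-surgery along the $(n,-1)$-cable of a non-trivial knot is reducible.

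\begin{theorem}[{Yasui~\cite[Section 4]{Y}}]\label{thm:Y}
There are non-trivial ribbon knots $K_m$ $(m\leq -5)$ with $\mtb(K_m)=-1$ such that $\mtb(C_{n,-1}(K_m))=-1$ whenever $n\geq 2$ and $m\leq -4n+3$.
\end{theorem}

McCullough~\cite{Mc} found more cables $C_{p,q}(J)$ with $\mtb>pq$, and Chakraborty, Etnyre and Min~\cite{CEM} described the contact structures on thickened tori which produce them. Etnyre, Li and Tosun~\cite{ELT} proved that the companion $J$ of such a cable bounds a Lagrangian disk. However, to our knowledge, $-1$ is the only value of $\mtb$ that has been shown to occur for a knot with a reducible Legendrian surgery. The difficulty is the upper bound. The cables in question are slice, so the bounds from concordance invariants give only $\mtb\leq -1$. Indeed, Yasui asked whether a non-trivial knot $J$ can satisfy $\mtb(C_{n,-1}(J))=-1$ for all $n\geq 1$.

In this paper, we determine the whole range of the pair consisting of $\mtb$ and the surgery coefficient.

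\begin{theorem}\label{thm:main}
Let $r<t$ be integers. There exists a knot $K$ in $S^3$ with $\mtb(K)=t$ whose $r$-surgery is reducible if and only if $t\leq -1$. For each such pair $(r,t)$, there exist infinitely many such knots.
\end{theorem}

The upper bound comes from a result on arbitrary knots. The \textit{contact width} $w(K)$ of Etnyre and Honda~\cite{EH} is the supremum of the dividing slopes of convex solid tori whose cores are isotopic to $K$. It satisfies $\mtb(K)\leq w(K)\leq \mtb(K)+1$. The unknot has width $0$, and this supremum is not attained. We show that no other knot behaves in this way.

\begin{theorem}\label{thm:width}
The contact width of a non-trivial knot $K$ in $S^3$ is attained by a convex solid torus. In particular, $w(K)$ is rational, and $w(K)<\mtb(K)+1$.
\end{theorem}

The last inequality is a part of Conjecture~1.5 in \cite{ELT}. For a non-trivial knot $J$ with $\mtb(J)=-1$, it gives $-1\leq w(J)<0$, so we can define a positive integer
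\[
k(J)=\lfloor -1/w(J)\rfloor .
\]
For a (smoothly) slice knot, this integer determines $\mtb$ of all $(n,-1)$-cables, and it takes every possible value.

\begin{theorem}\label{thm:cable}
$(1)$ Let $J$ be a non-trivial slice knot with $\mtb(J)=-1$. Then, for every $n\geq 2$,
\[
\mtb(C_{n,-1}(J))=\min\{-1,\ k(J)-2n\}.
\]
$(2)$ For every integer $k\geq 1$, there exist infinitely many non-trivial slice knots $J$ with $\mtb(J)=-1$ and $w(J)=-1/k$.
\end{theorem}

The inequality $\leq$ in (1) for cables with $\mtb>-n$ is a restatement of an estimate in \cite{CEM} and \cite[Theorem~1.4]{ELT}. That estimate improves on $\mtb\leq -1$ only if $w(J)<0$, which was not known. Combining (1) with the theorem of Etnyre, Li and Tosun mentioned above, we obtain the following.

\begin{corollary}\label{cor}
$(1)$ A non-hyperbolic knot $K$ has a reducible Legendrian surgery if and only if $K=C_{n,-1}(J)$, where $J$ is a non-trivial slice knot with $\mtb(J)=-1$ and $2\leq n<k(J)$.

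$(2)$ If a knot $J$ satisfies $\mtb(C_{n,-1}(J))>-n$ for infinitely many $n\geq 2$, then $J$ is the unknot. In particular, the unknot is the only knot with $\mtb(C_{n,-1}(J))=-1$ for all $n\geq 1$.
\end{corollary}

Part (2) answers Yasui's question. The cabling conjecture~\cite{GAS} predicts that the hypothesis ``non-hyperbolic'' in (1) can be dropped, and we do not prove this. None of our results depends on that conjecture.

\section{Convex surface and notation}
In this section, we fix our conventions and list the known results that we use.

\subsection{Notations and definitions}
All contact structures are positive. A tight contact structure on $S^3$ is isotopic to the standard one (\cite{El}), so we may use any of them to compute $\mtb$ and $w$.

A solid torus $N\subset S^3$ \textit{represents} a knot $K$ if its core is isotopic to $K$. We write $\lambda$ and $\mu$ for the Seifert longitude and the positive meridian on $\partial N$, with a subscript if necessary. A curve in the class $\pm(p\lambda+q\mu)$ has \textit{slope} $q/p$. Its knot type is $C_{p,q}(K)$, and $\partial N$ gives it the framing $pq$. If $\partial N$ is convex, we call $N$ a \textit{convex solid torus}, and the \textit{slope} of $N$ is that of the dividing curves.

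Orientations will matter. The words ``left'' and ``right'' on the boundary of a 3-manifold refer to the boundary orientation, that is, to the view from outside the manifold. If $\partial N$ is regarded as the boundary of the exterior of $N$, then $(\lambda,\mu)$ is a positive basis.

\subsection{Convex surface}
Our references are \cite{Gi} and \cite{H1}. We use Giroux's flexibility theorem and the Legendrian realization principle freely. We also need the following facts about tight contact manifolds.

\begin{itemize}
\item[(C1)] The dividing set $\Gamma$ of a convex sphere is a single circle. On any other convex surface, no closed dividing curve bounds a disk. A closed Legendrian curve $C$ on a convex surface has twisting $-\frac12|C\cap\Gamma|$ relative to the surface. A surface containing a Legendrian curve of non-positive twisting can be made convex without moving the curve.

\item[(C2)] The slope $s$ of a convex solid torus $N\subset S^3$ is finite. A convex solid torus $N'\subset N$ with $\partial N'$ parallel to $\partial N$ has slope at most $s$, and every rational number $s'\leq s$ is the slope of such an $N'$ with two dividing curves. If a solid torus has two dividing curves, each meeting a meridian once, then its tight contact structure is unique relative to the boundary, and it is a standard neighborhood of a Legendrian core.

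\item[(C3)] (Edge rounding) Suppose that two convex faces of a 3-manifold meet along a Legendrian edge with interior angle $\pi/2$. The ends of their dividing curves alternate along the edge. After the edge is rounded, a dividing curve arriving at the edge continues from the nearest end on its right.

\item[(C4)] (Bypass) A bypass is attached to a convex surface along a Legendrian arc meeting three strands of $\Gamma$. Look at the surface from the side opposite to the bypass, and draw the arc horizontally. Pushing the surface across the bypass replaces the three vertical strands by three arcs, which join upper middle to upper right, lower left to lower middle, and lower right to upper left. A bypass exists in the following two situations.
\begin{itemize}
\item[(a)] A dividing arc cuts off a half disk containing no other dividing curve from a convex surface with Legendrian boundary, and the surface is not a disk with a single dividing arc. The bypass is a slight enlargement of the half disk.
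\item[(b)] The arc lies on the convex boundary of a ball, and the middle strand, followed upward, comes back to the left strand before the right one. Then the above move leaves $\Gamma$ connected, and a (trivial) bypass exists inside the ball (\cite{H2}).
\end{itemize}

\item[(C5)] Attach a bypass from outside to a convex solid torus of slope $s$, along a curve of slope $s_0\neq s$ which meets $\Gamma$ minimally. If there are more than two dividing curves, their number decreases by two and the slope is unchanged. If there are two, the new slope is the last Farey neighbor of $s$ that one meets in going from $s$ to $s_0$ (inclusive) in the increasing direction of $\R\cup\{\infty\}$.
\end{itemize}

\subsection{Slice knots and surgery}
A Legendrian representative of a slice knot satisfies $tb+|rot|\leq -1$ (\cite{Ru}). If $J$ is a non-trivial slice knot, then so is $C_{n,-1}(J)$, since this cable is concordant to the $(n,-1)$-cable of the unknot and has genus $n\,g(J)$. For non-trivial $J$ and $n\geq 2$, the manifold
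\begin{equation}\label{eq:red}
S^3_{-n}(C_{n,-1}(J))\cong L(n,1)\,\#\,S^3_{-1/n}(J)
\end{equation}
is reducible (\cite{Go}, \cite{GL}).

Golla~\cite[Theorem~1.1]{Gol} proved that contact $+1$ surgery along a Legendrian knot in $S^3$ has non-zero Heegaard Floer contact invariant if and only if $tb-rot=2\tau-1$, $tb+1\geq 2\tau$ and $\tau=\nu$. The concordance invariants $\tau$ and $\nu$ vanish for slice knots, so we have the following special case.

\begin{theorem}[\cite{Gol}]\label{thm:Golla}
Contact $+1$ surgery along a Legendrian slice knot with $tb=-1$ is tight.
\end{theorem}

Finally, a contact $+1$ surgery can be undone by a Legendrian surgery inside the new solid torus (\cite{DG}), and Legendrian surgery on a closed contact manifold preserves tightness (\cite{W}).

\section{The method}\label{sec:method}
We prove Theorem~\ref{thm:width}. Let $K$ be a knot whose width $w=w(K)$ is not attained. From solid tori whose slopes approach $w$, we construct a compressing disk for the boundary of the exterior of $K$. The construction has three steps.

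\begin{step}\label{step1}
Add Legendrian tunnels to each solid torus so that the complement is a fixed handlebody, and make the tunnels as little twisted as possible. This rules out bypasses in certain positions.
\end{step}
\begin{step}\label{step2}
Cut the handlebody into a ball. Show that the dividing curve of the ball consists of spirals, apart from a part of bounded length.
\end{step}
\begin{step}\label{step3}
Subtract the spirals for one slope from those for a larger slope. The difference defines a surface in the exterior of $K$, and its Euler characteristic is positive.
\end{step}

The idea of minimizing the twisting of a Legendrian skeleton and then reading off surfaces from parallel dividing arcs is due to Colin, Giroux and Honda~\cite{CGH}. In their work the boundary condition is fixed, and the resulting surfaces have Euler characteristic zero. Here the boundary slope varies, and Lemma~\ref{lem:euler} computes its contribution.

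Put $u=\lceil w\rceil$. For each large integer, take the largest fraction less than $w$ whose denominator is at most that integer. After deleting repetitions, we get a strictly increasing infinite sequence $\mathcal S$ of fractions in the interval $(u-1,w)$. We write $s\in\mathcal S$ as
\[
s=u-a/b,\qquad 0<a<b,\qquad \gcd(a,b)=1 .
\]
By (C2), $s$ is the slope of a convex solid torus with two dividing curves representing $K$. The largest Farey neighbor $s^+$ of $s$ lies in $(s,u]$, and its denominator is less than $b$. Hence $s^+\geq w$, and so
\begin{equation}\label{eq:splus}
\text{no convex solid torus representing $K$ has slope $s^+$.}
\end{equation}
In this section, ``bounded'' means bounded independently of $s\in\mathcal S$.

\subsection{Step~\ref{step1}}
We first fix topological data which do not depend on $s$. Let $N$ be a tubular neighborhood of $K$, let $M$ be its exterior, and put $T=\partial M$. Identify $T$ with $\R^2/(2\Z)^2$ so that the $x$-circle and the $y$-circle represent the positive basis
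\[
e_1=-\mu,\qquad e_2=\lambda+u\mu .
\]
Then $ae_1+be_2$ has slope $s$. Divide $T$ into four squares
\[
O=[-1,0]^2,\quad h_1=[0,1]\times[-1,0],\quad h_2=[-1,0]\times[0,1],\quad Q=[0,1]^2 .
\]
The \textit{diagonal} of $O$ means the segment from $(-1,-1)$ to $(0,0)$.

Choose disjoint proper arcs in $M$, called \textit{tunnels}, with ends in the interior of the diagonal, such that removing their neighborhoods from $M$ leaves a handlebody $H$. The surface $\Sigma=\partial H$ is the union of $h_1$, $h_2$, $Q$, a square with holes $O'\subset O$, and annuli $A_1,\dots,A_g$ around the tunnels. Put
\[
\Sigma_0=h_1\cup h_2\cup Q\cup A_1\cup\dots\cup A_g .
\]
Give each $A_i$ positive coordinates $(x,y)\in(\R/\Z)\times[0,1]$ in which the diagonal meets $\partial A_i$ at $x=0$ and $x=1/2$.

Let $D$ be a union of disjoint disks which cut $H$ into a ball. We isotope $\partial D$ so that it misses $Q$, is transverse to the diagonal, crosses $h_1$ in horizontal segments, crosses $h_2$ in vertical segments, and crosses each $A_i$ in vertical segments with $x\neq 0,1/2$. We call these segments \textit{gates}. After finger moves, we may assume that each of $h_1,h_2,A_1,\dots,A_g$ and each component of $\partial D$ contains a gate. The gates then cut $\Sigma_0$ into disks. On each of the two sides of each gate we fix a nearby parallel copy, called a \textit{transversal}.

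For $s\in\mathcal S$ and a tuple $\mathbf n=(n_1,\dots,n_g)$ of integers, define a continuous map $\phi\colon\Sigma_0\to\R/\Z$ by
\[
\phi=\begin{cases}
2ay-2bx&\text{on }Q,\\
-2bx&\text{on }h_1,\\
2ay&\text{on }h_2,\\
n_iy-2x&\text{on }A_i .
\end{cases}
\]
Let $\Gamma(s,\mathbf n)\subset\Sigma$ be the multicurve formed by the zero set of $\phi$ in the interior of $\Sigma_0$ and the part of the diagonal in $O'$, with corners smoothed. If we discard the annuli $A_i$ and restore the whole diagonal, we get two parallel curves of slope $s$ on $T$. We say that $\mathbf n$ is \textit{admissible} for $s$ if all $n_i$ are positive and $\Sigma$ is convex with dividing set $\Gamma(s,\mathbf n)$ for some tight contact structure on $S^3$.

An admissible tuple exists. Indeed, we can choose the tight contact structure so that $T$ is convex with the two curves just described as its dividing set. Approximate the tunnels by Legendrian arcs, and attach their standard neighborhoods to $N$ as contact 1-handles (cf.\ \cite{HKM}). The new boundary is convex, and on each $A_i$ its dividing set consists of two arcs following the contact framing. It is thus isotopic to $\Gamma(s,\mathbf n)$ for some $\mathbf n$. Stabilizing the $i$-th arc adds a left-handed full twist to the two dividing arcs. Since $A_i$ is viewed from inside the tunnel, this increases $n_i$ by $2$. So we can make all $n_i$ positive.

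For each $s\in\mathcal S$, we now fix an admissible $\mathbf n$ with $n_1+\dots+n_g$ minimal, together with a corresponding contact structure, and we write $\Gamma=\Gamma(s,\mathbf n)$. A gate in $h_1$, $h_2$ or $A_i$ meets $\Gamma$ in $2b-1$, $2a-1$ or $n_i$ points, respectively. By Legendrian realization, we may assume that $\partial D$ is Legendrian, that each transversal is Legendrian between its first and last points on $\Gamma$, and that $D$ is convex.

\begin{lemma}\label{lem:nobypass}
There is no bypass in $H$ attached along a subarc of a gate or of a transversal.
\end{lemma}
\begin{proof}
Suppose that there is one, and push $\Sigma$ across it. If the attaching arc lies in $A_i$, then $n_i\geq 3$, and the move in (C4) removes one full turn from both dividing arcs of $A_i$. This replaces $n_i$ by $n_i-2$, contradicting the minimality.

Suppose that the attaching arc lies in $h_1$ or $h_2$. The core of each $A_i$ still meets the dividing set twice. After Legendrian realization, it bounds a convex meridian disk of the tunnel with a single dividing arc. Cutting along these disks and rounding the edges, we obtain a convex solid torus representing $K$. Its dividing set is obtained from two curves of slope $s$ by a bypass move from outside, along a curve of slope $\infty$ or $u$ which meets them minimally. By (C5), its slope is $s^+$. This contradicts \eqref{eq:splus}.
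\end{proof}

\subsection{Step~\ref{step2}}
Cut $H$ along $D$ and round the edges. We obtain a ball $B$ with convex boundary, and its dividing set $\Gamma_B$ is a single circle. The transversals are disjoint arcs in $\partial B$.

\begin{lemma}\label{lem:spiral}
Draw a transversal $\tau$ horizontally, with either of its sides on top, and let $x_1,\dots,x_l$ be the points of $\tau\cap\Gamma_B$ from left to right. If we follow $\Gamma_B$ upward from $x_i$, where $i\leq l-2$, then we first return to $\tau$ at $x_{i+2}$, and we cross it upward.
\end{lemma}
\begin{proof}
Since $\Gamma_B$ separates the sphere, we can orient it so that it goes up at $x_i$ for odd $i$ and down for even $i$. Let $1<i<l$. By Lemma~\ref{lem:nobypass} and (C4)(b), the strand leaving $x_i$ upward reaches $x_{i+1}$ before $x_{i-1}$. Hence the cyclic order of these points on $\Gamma_B$ is
\begin{equation}\label{eq:order}
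(x_i,x_{i+1},x_{i-1})\ \text{ for odd $i$},\qquad (x_{i-1},x_{i+1},x_i)\ \text{ for even $i$}.
\end{equation}
We claim that the cyclic order of $x_1,\dots,x_j$ is $(x_1,x_3,x_5,\dots,x_6,x_4,x_2)$ for $3\leq j\leq l$. The case $j=l$ is the lemma, and the case $j=3$ is contained in \eqref{eq:order}. Assume the claim for some $j<l$. Then one of the two arcs of $\Gamma_B$ between $x_{j-2}$ and $x_{j-1}$ has $x_j$, and no other point among $x_1,\dots,x_j$, in its interior. The subarcs $[x_{j-2},x_{j-1}]$ and $[x_j,x_{j+1}]$ of $\tau$ are disjoint and lie in the same disk bounded by $\Gamma_B$, so $x_{j+1}$ lies on this arc too. By \eqref{eq:order} with $i=j$, it lies between $x_j$ and $x_{j-1}$. This is the claim for $j+1$.
\end{proof}

We call the dividing arcs of $D$ \textit{chords}. Their ends alternate with the points of $\Gamma\cap\partial D$. An end is \textit{inner} if it lies on a gate, between two points of $\Gamma$ on that gate. The number of the other ends is $|\Gamma\cap\partial D\cap O'|$ plus the number of gates, so it is bounded. No chord has two inner ends on the same gate, since otherwise an outermost such chord would give a bypass by (C4)(a), contrary to Lemma~\ref{lem:nobypass}. Therefore the chords with inner ends on a given pair of gates are parallel, and their ends are consecutive on both gates.

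The transversals cut $\Gamma_B$ into \textit{segments}. We call a segment \textit{regular} if it has one of the following two types.
\begin{itemize}
\item[(I)] It runs in $\Sigma_0\setminus\partial D$ from one transversal to another.
\item[(II)] It runs from a transversal over the adjacent gate, along a copy of a chord with two inner ends, and over a second gate to an adjacent transversal.
\end{itemize}
Any other segment contains one of the $4g+2$ points of $\Gamma\cap\partial O'$ or a copy of a chord end which is not inner. So the number of non-regular segments is bounded.

A \textit{band} is the set of all regular segments of a given type joining a given pair of transversals. We allow a band to be empty, so that the bands are indexed by a finite set independent of $s$. The segments in a band are parallel and have consecutive ends. For type (I) this is clear from the definition of $\phi$, and for type (II) it was shown above. The bands of type (II) come in pairs, corresponding to the two copies of $D$ in $\partial B$. We call the two bands in a pair \textit{twins}. They have the same number of segments.

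A segment is \textit{good} if it is regular and there are at least two segments of its band on each side of it. The number of the other segments is bounded. Removing them from $\Gamma_B$ leaves a bounded number of arcs, which we call \textit{runs}. Let $R$ be the number of transversals, and call a run \textit{long} if it has at least $3R$ segments. A \textit{cycle} is a cyclic sequence of distinct transversals together with bands joining consecutive ones, considered up to reversal. The set of cycles is finite and independent of $s$.

\begin{lemma}\label{lem:periodic}
Each long run goes repeatedly around a single cycle, and it moves two places to the right in each period.
\end{lemma}
\begin{proof}
Let $z_0,z_1,\dots$ be the successive points of the run on the transversals. Choose two of them, $z_i$ and $z_{i+d}$, on the same transversal with $d>0$ minimal. Then $d\leq R$, and $z_i,\dots,z_{i+d-1}$ lie on distinct transversals. The segment leaving $z_i$ is good, so Lemma~\ref{lem:spiral} applies. Thus $z_{i+d}$ is two places to the right of $z_i$, and the run crosses the transversal in the same direction at these points. The segment two places to the right of a good segment belongs to the same band. By induction in both directions, $z_{j+d}$ is two places to the right of $z_j$ whenever both are defined, and the corresponding segments lie in the same band.
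\end{proof}

For a cycle $\delta$, let $m_\delta(s)$ be the sum, over the long runs going around $\delta$, of their numbers of complete periods. If $m_\delta(s)>0$, choose a period $\sigma_\delta$ in such a run which is preceded and followed by complete periods. Joining its two ends along their transversal, we get a simple closed curve $\ell_\delta\subset\partial B$ which goes once around $\delta$.

\begin{lemma}\label{lem:disjoint}
For a fixed $s$, the curves $\ell_\delta$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Call a point of $\sigma_\delta$ on a transversal a vertex. Starting from a vertex in either direction, $\Gamma_B$ goes once around $\delta$ before it first returns to the same transversal. The closing arc of $\ell_\delta$ contains exactly one point $z$ of $\Gamma_B$ in its interior. The strand leaving $z$ in the direction of $\sigma_\delta$ stays one place to the right of $\sigma_\delta$, so it too goes once around $\delta$ before its first return. Now, if $\ell_\delta$ meets $\ell_{\delta'}$, then a vertex of one of them lies on the other. Comparing the first return arcs from this point gives $\delta=\delta'$.
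\end{proof}

\subsection{Step~\ref{step3}}
Let $v(s)$ be the vector recording the number of segments in each band and the number of points of $\Gamma_B$ on each transversal. Let $[\delta]$ be the vector with entry $1$ at the bands and transversals of a cycle $\delta$ and $0$ elsewhere. Only a bounded number of segments lie outside the periods counted by the numbers $m_\delta(s)$. Hence
\[
v(s)=\sum_\delta m_\delta(s)[\delta]+\rho(s),
\]
where $\rho(s)$ takes finitely many values. A sequence of non-negative integers has a non-decreasing subsequence. Passing to subsequences finitely many times, we therefore find $s<s'$ in $\mathcal S$ such that
\[
\rho(s)=\rho(s')\qquad\text{and}\qquad m_\delta(s)\leq m_\delta(s')\ \text{ for all }\delta .
\]
Write $s=u-a/b$ and $s'=u-a'/b'$. From now on, $\phi$, $\Gamma$, the chords, $\sigma_\delta$ and $\ell_\delta$ are those for $s'$.

Let $\gamma\subset\partial B$ consist of $m_\delta(s')-m_\delta(s)$ parallel copies of $\ell_\delta$ for each $\delta$, perturbed so that each copy crosses each transversal of $\delta$ once. By Lemma~\ref{lem:disjoint}, $\gamma$ is embedded. The numbers of times it passes through the bands and transversals are the entries of $v(s')-v(s)$. In particular, it passes through twins equally often. So, after an isotopy keeping their ends on the gates, the arcs of $\gamma$ on the two copies of $D$ coincide. Take disjoint disks in $B$ bounded by $\gamma$, and glue $B$ back along $D$. This gives a properly embedded compact surface $F\subset H$, possibly disconnected or non-orientable, with $\partial F\subset\Sigma_0$.

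Orient the arcs of $\Gamma\cap\Sigma_0$ so that $\phi$ increases to their left. (This is not the orientation used in the proof of Lemma~\ref{lem:spiral}.) They cross the gates in $h_1$ in the direction of increasing $y$, and the other gates in the direction of increasing $x$. Each arc of $\partial F\setminus\partial D$ follows a band of type (I), so we can orient $\partial F$ to cross all gates in these same directions.

\begin{lemma}\label{lem:euler}
Every component $F_0$ of $F$ satisfies $2\chi(F_0)=\int_{\partial F_0}d\phi$.
\end{lemma}
\begin{proof}
Suppose that $F_0$ consists of $f$ disks glued along $e$ arcs in $D$, so that $\chi(F_0)=f-e$. We measure length along the gates by $|d\phi|$. Consecutive points of $\Gamma$ are at distance $1$, and we may place the inner ends of the chords midway between them. For each pair of non-empty twins, choose one of its chords, and move all the corresponding arcs of $F_0\cap D$ onto this chord by sliding their ends along the gates. This changes $\partial F_0$ by a homotopy in $\Sigma_0$, so it preserves the integral.

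Consider one of the $f$ disks, and let $\delta$ be its cycle. Its boundary $C$ now consists of some number $j$ of chords, alternating with arcs $\beta_1,\dots,\beta_j$ in $\Sigma_0$. We orient each $\beta_i$ as a part of $\partial F_0$. Travel once along $\sigma_\delta$ and along $C$ at the same time, and record at each gate the signed distance by which $\sigma_\delta$ lies to the right of $C$.
\begin{itemize}
\item Across a copy of $D$, the distance does not change, since both curves follow chords of a parallel family with consecutive ends.
\item At each of the $2j$ edges, the distance increases by $1/2$, by (C3).
\item Along $\beta_i$, the distance increases by $\int_{\beta_i}d\phi$. Indeed, both curves cross the same disk of $\Sigma_0$ cut along the gates. On this disk $\phi$ lifts to a real function, which is constant along $\sigma_\delta$. If we travel in the direction of $\beta_i$, then the distance is $\phi(C)-\phi(\sigma_\delta)$. If we travel in the opposite direction, then it is $\phi(\sigma_\delta)-\phi(C)$. Both cases give the stated change.
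\end{itemize}
The total increase is $2$, by Lemma~\ref{lem:periodic}. Thus $2=j+\sum_i\int_{\beta_i}d\phi$. Summing over the $f$ disks, we obtain $2f=2e+\int_{\partial F_0}d\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Assume that $w(K)$ is not attained, and let $F$ be the above surface. A component of $\partial F$ in $A_i$ is embedded and crosses the gates in the direction of increasing $x$. So it is a core of $A_i$, and the integral of $d\phi$ over it is $-2$. Cap off these components with disjoint meridian disks of the tunnels. We obtain a properly embedded surface $\widehat F\subset M$ with boundary in $T\setminus O$. Each cap adds $2$ to both sides of the formula in Lemma~\ref{lem:euler}, so that formula holds for every component of $\widehat F$.

The multicurve $\partial\widehat F$ crosses a gate in $h_2$ exactly $2(a'-a)$ times, and a gate in $h_1$ exactly $2(b'-b)$ times. Hence its class is $2(a'-a)e_1+2(b'-b)e_2$. The integrals of $d\phi$ over $e_1$ and $e_2$ are $-2b'$ and $2a'$, so
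\[
\int_{\partial\widehat F}d\phi=4(ab'-a'b)=4bb'(s'-s)>0 .
\]
Therefore some component of $\widehat F$ has positive Euler characteristic and a boundary over which $d\phi$ has non-zero integral. It is a disk whose boundary is essential in $T$. Thus $K$ is the unknot.

So the width of a non-trivial knot is the slope of a convex solid torus, and it is rational. By (C2), this solid torus contains a Legendrian core with $tb=\lfloor w(K)\rfloor$, which shows $w(K)<\mtb(K)+1$.
\end{proof}

\section{Examples}\label{sec:examples}
We apply Theorem~\ref{thm:width} to cables, and we prove the remaining results of Section~\ref{sec:intro}. Through the end of Subsection~\ref{subsec:values}, $J$ is a non-trivial slice knot with $\mtb(J)=-1$. By Theorem~\ref{thm:width}, both $J$ and its $(n,-1)$-cables have negative width.

\subsection{Upper bound}
The next lemma uses the annulus computation of Etnyre and Honda~\cite{EH} (see also the proof of Theorem~1.2 in \cite{ELT}). We apply it to a solid torus attaining the width.

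\begin{lemma}\label{lem:upper}
Let $n\geq 2$ and $K=C_{n,-1}(J)$, and assume $w(K)>-n$. Then there are positive integers $q,l$ such that
\[
w(K)=-\frac ql\qquad\text{and}\qquad -\frac1{w(J)}\geq n+\frac{nl-q}{\lceil q/n\rceil}.
\]
In particular, $-1/w(J)\geq 2n+w(K)$.
\end{lemma}
\begin{proof}
Among the convex solid tori of slope $w(K)$ representing $K$, choose $N$ with the fewest dividing curves. Orient these curves in parallel so that their total class is $2(l\lambda_K-q\mu_K)$ with $q,l>0$. Put $c=\lambda_K-n\mu_K$ and $d=nl-q>0$. Then this class is $2(lc+d\mu_K)$.

The part of the cabling torus outside $N$ is an annulus $A$ whose boundary curves are parallel to $c$. We may assume that each of them is Legendrian and meets the dividing set minimally, in $2d$ points, and that $A$ is convex. A boundary parallel dividing arc on $A$ would give a bypass for $N$. By (C5) and (C2), this would either reduce the number of dividing curves or increase the slope, and both are impossible. So the dividing set of $A$ consists of $2d$ arcs joining the two boundary curves.

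Take the union of $N$ and an invariant neighborhood of $A$, and round the edges. This is a neighborhood $P$ of the cabling torus. It is bounded by convex tori $T_1$ and $T_2$, which bound solid tori $N_1\subset N_2$ representing $J$. Each $T_i$ consists of a half of $\partial N$ and a copy of $A$. The chosen orientation on $\partial N$ orients the dividing curves of $T_i$ in parallel. Write their total class in $H_1(P)$ as $2(b_i\lambda_J-a_i\mu_J)$, and note that $c=n\lambda_J-\mu_J$ in $H_1(P)$.

Orient $T_1$ and $T_2$ as the boundary of the complement of $P$. On both tori, $c$ has intersection number $+2d$ with the dividing set. The basis $(\lambda_J,\mu_J)$ is positive on $T_2$ and negative on $T_1$. Hence
\begin{equation}\label{eq:ab}
b_1=na_1-d,\qquad b_2=na_2+d .
\end{equation}
Next we add the two dividing sets in $H_1(P)$. The arcs on the two copies of $A$ are oppositely oriented, and they cancel. The arcs on $\partial N$ contribute $2lc$. At each of the four edges, each of the $2d$ strands moves to its right by (C3), that is, in the direction of $c$. Spacing the $4d$ ends on the edge evenly, we see that each strand moves by $1/(4d)$ of the edge. So the edges contribute $2c$ in total, and
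\begin{equation}\label{eq:sum}
a_1+a_2=l+1 .
\end{equation}

The slopes $-a_i/b_i$ are finite and at most $w(J)<0$, so $a_ib_i>0$. Since $N_1\subset N_2$, we have $b_1/a_1\leq b_2/a_2$. By \eqref{eq:ab}, this says $(a_1+a_2)/(a_1a_2)\geq 0$. Together with \eqref{eq:sum}, it shows that $a_1$ and $a_2$ are positive. Thus $b_1>0$, that is, $a_1>l-q/n$. Hence $a_2<1+q/n$, and so $a_2\leq\lceil q/n\rceil$. We conclude that
\[
-\frac1{w(J)}\geq\frac{b_2}{a_2}=n+\frac d{a_2}\geq n+\frac{nl-q}{\lceil q/n\rceil}.
\]
The last claim follows because $q<nl$ implies $\lceil q/n\rceil\leq l$.
\end{proof}

\subsection{Lower bound}
For a Legendrian unknot $U$ with $tb(U)=-j$, let $V_U$ be the exterior of a standard neighborhood of $U$. This is an unknotted convex solid torus with longitude $\mu_U$ and meridian $\lambda_U$. It has two dividing curves of slope $-1/j$. We show that it can be tied into the knot $J$, whatever the rotation number of $U$ is. The contact $+1$ surgery below also appears, for the converse purpose, in the proof of Theorem~1.4 in \cite{ELT}.

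\begin{lemma}\label{lem:embed}
If $j\leq k(J)$, then there is a contact embedding $V_U\to S^3$ which preserves the Seifert longitude and whose image represents $J$.
\end{lemma}
\begin{proof}
We have $-1/j\leq w(J)$. By Theorem~\ref{thm:width} and (C2), there is a convex solid torus $N$ representing $J$ with two dividing curves of slope $-1/j$. Let $M$ be its exterior. After perturbing $\partial N$, we can identify $\partial V_U$ with $\partial N$ preserving $\lambda$, $\mu$ and the characteristic foliations. Then $M\cup V_U$ is $S^3$, and $V_U$ represents $J$ in it. It suffices to show that $M\cup V_U$ is tight.

By (C2), each of $N$ and $V_U$ contains a Legendrian core with $tb=-1$. Contact $+1$ surgeries along these cores give solid tori $N^*$ and $V^*$ with meridian $\lambda$. By Theorem~\ref{thm:Golla} for $J$ and for the unknot, $M\cup N^*$ and $V^*$ are tight. A curve of slope $-1/j$ meets $\lambda$ once, so $N^*$ and $V^*$ are contactomorphic relative to the boundary, by (C2). Hence $M\cup V^*$ is tight. Since $M\cup V_U$ is obtained from it by a Legendrian surgery, $M\cup V_U$ is tight.
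\end{proof}

The embedding preserves linking numbers of curves in $V_U$. So it preserves $tb$ of Legendrian knots and the slopes of convex solid tori contained in $V_U$.

Let $\Lambda_n$ be the link formed by an unknot and its $-n$-framed push-off. In the exterior of the first component, which is a solid torus, the second component is the $(n,-1)$-cable of the core. The two components cobound an annulus, so an isotopy interchanges them. Therefore \textit{each} component of $\Lambda_n$ is the $(n,-1)$-cable of the core of the exterior of the other.

\subsection{Exact values}\label{subsec:values}
We now match the two bounds. The Legendrian representatives of the torus link $\Lambda_n$ used in the next proof are well known (cf.\ \cite{DET}).

\begin{proof}[Proof of Theorem~\ref{thm:cable}$(1)$]
Put $K=C_{n,-1}(J)$, $k=k(J)$ and $t=\mtb(K)$.

For $1\leq i\leq n$, take a Legendrian unknot with $tb=-i$. On the boundary of its standard neighborhood, take a Legendrian curve of slope $-n$ meeting the dividing set in $2(n-i)$ points. By (C1), this curve has $tb=-n-(n-i)=i-2n$, and the two knots form $\Lambda_n$. Either component can be called $U$. So, for every $j$ with $1\leq j\leq 2n-1$, there is a Legendrian representative $U\cup L$ of $\Lambda_n$ with $tb(U)=-j$ and $tb(L)=j-2n$. Take $j=\min\{k,2n-1\}$, and choose $V_U$ to contain $L$. The embedding in Lemma~\ref{lem:embed} sends $L$ to a Legendrian representative of $K$. Hence $t\geq\min\{-1,k-2n\}$.

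Since $K$ is slice, we have $t\leq -1$, and it remains to show $t\leq k-2n$. If $t>-n$, then Lemma~\ref{lem:upper} gives $-1/w(J)\geq 2n+t$, and so $k\geq 2n+t$. Assume $t\leq -n$. If $n\leq k$, then $t\leq -n\leq k-2n$. If $n>k$, then we use (C1) to make the cabling torus convex while it contains a representative of $K$ with $tb=t$. Write its slope as $-a/b$ with coprime $a,b>0$. Since $b/a\leq -1/w(J)<k+1$, we have
\[
na-b\geq a(n-k-1)+1\geq n-k .
\]
The representative meets the dividing set at least $2(na-b)$ times, so $t\leq -n-(n-k)$.
\end{proof}

In Theorem~\ref{thm:Y} the numbers $k(K_m)$ are only bounded from below. The next proposition allows us to reach a prescribed value by one more cabling.

\begin{proposition}\label{prop:width}
Let $p\geq 3$ and $k\geq 1$ be integers with
\[
p(k+1)\leq k(J)+1<p(k+2).
\]
Then $w(C_{p,-1}(J))=-1/k$.
\end{proposition}
\begin{proof}
Put $K=C_{p,-1}(J)$. Let $U'$ be a Legendrian unknot with $tb=-k$, so that $V_{U'}$ has slope $-1/k$. Take a smaller standard neighborhood of $U'$, disjoint from $V_{U'}$. On its boundary, take a Legendrian curve $U$ of slope $-1/p$ meeting the dividing set minimally, in $2(pk-1)$ points. Then
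\[
tb(U)=-p-(pk-1)=-(p(k+1)-1)\geq -k(J).
\]
The knot $U$ is the $-p$-framed push-off of the core of $V_{U'}$, so these two knots form $\Lambda_p$. Choose $V_U$ to contain $V_{U'}$. The embedding in Lemma~\ref{lem:embed} sends $V_{U'}$ to a convex solid torus of slope $-1/k$ representing $K$. Thus $w(K)\geq -1/k$.

Suppose $w(K)>-1/k$, and take $q,l$ as in Lemma~\ref{lem:upper} with $n=p$. Then $l\geq kq+1$. Put $e=\lceil q/p\rceil$, so that $q\geq p(e-1)+1$. We have
\begin{align*}
pl-q&\geq (pk-1)q+p\\
&\geq (pk+p-1)+(e-1)\,p(pk-1)\ \geq\ e(pk+p-1).
\end{align*}
The last inequality holds because $(p-1)(pk-1)\geq(p-1)^2\geq p$. Lemma~\ref{lem:upper} now gives $-1/w(J)\geq p(k+2)-1$. Hence $k(J)+1\geq p(k+2)$, a contradiction.
\end{proof}

\subsection{Reducible Legendrian surgeries}
Our examples are iterated cables of Yasui's knots.

\begin{proof}[Proof of Theorem~\ref{thm:cable}$(2)$]
By Theorems~\ref{thm:Y} and \ref{thm:cable}(1), we have $k(K_m)\geq 2n-1$ for $n\geq 2$ and $m\leq -4n+3$. So the integers $k(K_m)$ tend to infinity as $m\to-\infty$. Fix $k\geq 1$, and put
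\[
p_m=\left\lfloor\frac{k(K_m)+1}{k+1}\right\rfloor .
\]
For all sufficiently negative $m$ we have $p_m\geq k+2\geq 3$, and then
\[
p_m(k+1)\leq k(K_m)+1<(p_m+1)(k+1)\leq p_m(k+2).
\]
By Proposition~\ref{prop:width}, the non-trivial slice knot $C_{p_m,-1}(K_m)$ has width $-1/k$. It has $\mtb=-1$ by Theorem~\ref{thm:width}. Its genus is at least $p_m$, so these knots include infinitely many knot types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition $t\leq -1$ is necessary by Theorem~\ref{thm:LS}. Conversely, let $r<t\leq -1$. Put $n=-r\geq 2$ and $k=t+2n>n$. The preceding proof gives non-trivial slice knots $J$ of arbitrarily large genus with $\mtb(J)=-1$ and $k(J)=k$. By Theorem~\ref{thm:cable}(1),
\[
\mtb(C_{n,-1}(J))=\min\{-1,t\}=t .
\]
The $r$-surgery along this cable is reducible by \eqref{eq:red}. The genera of these cables are unbounded, so infinitely many of them are distinct.
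\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use Theorem~1.4 of \cite{ELT}: if $p\geq 2$ and $\mtb(C_{p,q}(J))>pq$, then $q=-1$, and some Legendrian representative of $J$ bounds a Lagrangian disk in $D^4$. (The condition $q=-1$ is also proved in \cite{LS}.) Such a knot $J$ is slice and has $\mtb(J)=-1$ (\cite{Ch}). Moreover, if $J$ is a non-trivial slice knot with $\mtb(J)=-1$ and $n\geq 2$, then Theorem~\ref{thm:cable}(1) gives
\begin{equation}\label{eq:iff}
\mtb(C_{n,-1}(J))>-n\iff n<k(J).
\end{equation}
These facts prove (2). Together with \eqref{eq:red}, they also prove the ``if'' part of (1).

Conversely, suppose that a non-hyperbolic knot $K$ has a reducible $r$-surgery with $r<\mtb(K)$. Negative surgeries along the unknot are irreducible, so $K$ is non-trivial. By \cite{Mo} and \cite{Sch}, we have $K=C_{p,q}(J)$ and $r=pq$ for some $p\geq 2$ and some knot $J$. Hence $q=-1$, and $J$ is a slice knot with $\mtb(J)=-1$. It is non-trivial because $K$ is. Now \eqref{eq:iff} gives $p<k(J)$.
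\end{proof}

\begin{remark}
For $k\geq 2$, a solid torus attaining the width of a knot in Theorem~\ref{thm:cable}(2) has slope greater than $\mtb$, and it cannot be thickened to a larger slope. The existence of such solid tori was asked in Question~1.13 of \cite{ELT}.
\end{remark}

To extend Corollary~\ref{cor}(1) to all knots, one needs a negative answer to the following question, which is a special case of the cabling conjecture.

\begin{question}
Does there exist a hyperbolic knot in $S^3$ with a reducible Legendrian surgery?
\end{question}

\end{document}
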